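\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bS}{{\bf S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Prob}{\mathsf{Pr}}

\title{A Short Proof of the Generic Capacity of $K$-User Symmetric
Linear Computation Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In symmetric linear computation broadcast (LCBC), a server holding $d$
dimensional data over $\mathbb{F}_{p^n}$ sends one message to $K$ users, each of
whom knows $m'$ linear combinations of the data and wants $m$ others. Yao and
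Jafar proved that if $K\geq d/\gcd(d,m+m')$ and the coefficients are uniformly
random, then as $n\to\infty$ the optimal broadcast cost converges in probability
to $\min\{\max\{0,d-m'\},\,dm/(m+m')\}$. We give a short, self-contained proof
of this theorem. The server broadcasts each data symbol modulo a single
$\Fp$-subspace. After a random change of basis, a user's side-information is a
universal hash of the symbols it needs, so decodability follows from a union
bound. The converse is a telescoping sum of one submodular inequality. A small
modification of the scheme gives the same capacity when the field size grows
through arbitrary prime powers, including primes, a case that Yao and Jafar left
open.
\end{abstract}

\section{Introduction}
When a network is used for computation, its nodes tend to want functions of the
data, and to hold the outputs of earlier computations as side-information. How
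much communication can this side-information save? Linear computation broadcast
(LCBC), introduced by Sun and Jafar \cite{SJ}, asks this question for one server
and $K$ users whose demands and side-information are linear. Its capacity is
known for two users \cite{SJ} and for three users \cite{YJ3}. Later work has
considered achievable schemes for $K$ users \cite{MT}, wireless channels
\cite{TJ}, and non-linear functions \cite{MKD}. Because LCBC contains index
coding, a formula for all instances is not to be expected.

Yao and Jafar \cite{YJ} showed that there is a formula for \emph{almost all}
symmetric instances with enough users. Let the data have $d$ dimensions, and let
each user know $m'$ and want $m$ random linear combinations over
$\mathbb{F}_{p^n}$. If $d>m+m'$ and $K\geq d/\gcd(d,m+m')$, then the optimal
broadcast cost tends to $dm/(m+m')$, no matter how large the fixed number $K$ is.
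Most of their proof goes into achievability, which adapts asymptotic interference
alignment \cite{CJ}. The construction uses $mm'$ auxiliary coefficient vectors
per user, $m$ families of monomials, matrix representations of field elements,
a full rank lemma for $m$ block matrices, and a supplementary transmission for
each user. We are not aware of another proof.

The main contribution of this work is a proof that needs none of this apparatus
beyond one family of monomials. The idea is to count the possibilities that the
broadcast leaves open, instead of constructing the equations that each user will
solve. Put $s=m+m'$ and $q=p^n$. Suppose the server reveals each data symbol
modulo an additive subgroup $A\subset\Fq$ of size about $q^\alpha$, at a cost of
about $d(1-\alpha)$. Each user is concerned with an $s$ dimensional space of
linear combinations. If multiplication by the coefficients of a basis of this
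space barely enlarges $A$, then about $q^{s\alpha}$ candidates remain for the
values of these combinations. The side-information consists of $m'$ random
checks on those values, so it singles out the right candidate when
$s\alpha<m'$. The cost therefore approaches $d(1-m'/s)=dm/s$. A random change
of basis makes the checks independent of $A$, and turns this count into a proof.

Several ingredients come from earlier work. Spans of monomials are the device of
Cadambe and Jafar \cite{CJ}, and alignment over the prime subfield is studied in
\cite{KJ}. From \cite{YJ} we take the use of the Schwartz--Zippel lemma with a
union bound to show that the monomials are independent over $\Fp$. The
substitution $\bv'=\bv r+{\bf t}$ in \cite{YJ} is a precursor of our change of
basis. Resolving a short list by a random linear map is universal hashing
\cite{CW}. Our converse uses the same chain of sums and intersections as
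\cite{YJ}, with a normalization that removes the bookkeeping. The closest recent
work is by Sun \cite{Sun}, who finds the generic capacity of a different,
many-to-one computation problem for arbitrary growing field sizes. His
\emph{asymptotic set alignment} uses monomials with restricted coefficient
ranges to confine the differences within bins to a small set that avoids the
nonzero demand differences. Our scheme applies the same principle to broadcast,
where one encoder must serve $K$ decoders. No result of \cite{YJ} or \cite{Sun}
is used in our proofs.

\section{Notation}\label{sec:notation}
\subsection{Miscellaneous}
Throughout, $q=p^n$ with $p$ prime, $[K]=\{1,\ldots,K\}$, and
$(a)^+=\max\{0,a\}$. The $\Fq$-span of the columns of a matrix ${\bf M}$ is
$\langle{\bf M}\rangle$. Entropies are in $q$-ary units. An event holds
\emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$.
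This limit, and every $o(1)$, refers to $n\to\infty$ with all other parameters
fixed, except in Theorem \ref{thm:q} and its proof.

\subsection{Two standard facts}
The Schwartz--Zippel lemma \cite{Schwartz,Zippel} states that a nonzero
polynomial over $\Fq$ of total degree at most $D$ vanishes at a uniformly random
point of $\Fq^r$ with probability at most $D/q$. We also need the following.

\begin{lemma}\label{lem:rank}
Let $W\subseteq\Fq^d$ be a fixed subspace and let ${\bf M}\in\Fq^{d\times\mu}$ be
uniform. Then $\dim(W+\langle{\bf M}\rangle)=\min\{d,\dim W+\mu\}$, except with
probability at most $\mu/q$.
\end{lemma}
\begin{proof}
Add the columns to $W$ one at a time. As long as the span is a proper subspace,
the next column falls in it with probability at most $1/q$.
\end{proof}

\section{Problem Formulation: Linear Computation Broadcast}
\subsection{Symmetric LCBC}
Fix integers $K,d\geq1$ and $m,m'\geq0$ with $s\triangleq m+m'\geq1$. An instance
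consists of matrices $\bv_k'\in\Fq^{d\times m'}$ and $\bv_k\in\Fq^{d\times m}$
for $k\in[K]$. We write
\begin{align}
\bu_k\triangleq[\bv_k',\bv_k]\in\Fq^{d\times s}.
\end{align}
A scheme chooses a batch size $L$ and an encoder that maps the data
$\bx\in\Fq^{d\times L}$ to a message $\bS$ in a finite alphabet $\mathcal{S}$.
It is \emph{achievable} if, for every $k$, the demand $\bx^T\bv_k$ is a function
of $\bS$ and the side-information $\bx^T\bv_k'$, with no error for any $\bx$.
Encoders and decoders may be non-linear. The cost of the scheme is
$\Delta=\log_q|\mathcal{S}|/L$, and $\Delta^*$ is the infimum of $\Delta$ over
achievable schemes.

\subsection{Generic Capacity}
Draw all entries of $\bu_1,\ldots,\bu_K$ independently and uniformly from $\Fq$,
so that $\Delta^*$ is a random variable. If $\Delta^*$ converges in probability
to a constant $\Delta_g$, then $C_g=1/\Delta_g$ is the \emph{generic capacity}.

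\section{Results: Generic Capacity}
\subsection{Large $K$}
The following is the main result of Yao and Jafar \cite[Theorem 2]{YJ}.

\begin{theorem}\label{thm:main}
For every prime $p$, if $K\geq d/\gcd(d,m+m')$, then the generic capacity
$C_g=1/\Delta_g$ of the symmetric LCBC exists, and
\begin{align}
\Delta_g=\begin{cases}
(d-m')^+, & d\leq m+m';\\
dm/(m+m'), & d>m+m'.
\end{cases}\label{eq:main}
\end{align}
\end{theorem}

The hypothesis on $K$ implies $d\leq K(m+m')$, so \eqref{eq:main} covers exactly
the cases listed in \cite{YJ}. Section \ref{sec:conv} shows that $\Delta^*$ is
a.a.s.\ at least the value in \eqref{eq:main}. Section \ref{sec:ach} shows that,
for every $\varepsilon>0$, it is a.a.s.\ at most that value plus $\varepsilon$.
Together they prove the theorem.

\subsection{Large $q$}
Yao and Jafar left open what happens when $q$ grows but $n$ need not, especially
when $n=1$. The answer is the same.

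\begin{theorem}\label{thm:q}
Theorem \ref{thm:main} remains true when $q\to\infty$ along an arbitrary sequence
of prime powers.
\end{theorem}

This extension is proved in Appendix \ref{app:q} and is not needed for
Theorem \ref{thm:main}.

\subsection{Observations}
\begin{enumerate}
\item The scheme of Section \ref{sec:ach} has $L=1$, is linear over $\Fp$, and
works for every $K$. The hypothesis on $K$ enters only in the converse.
\item The scheme does not need symmetry. Suppose User $k$ wants $m_k$ and knows
$m_k'\geq1$ combinations. In Section \ref{sec:ach}, give each user its own matrix
$\bG_k$, let $r=d\sum_k(m_k+m_k')$, and require $E_2$ for each $\bG_k$. Every
positive $\alpha<\min_k m_k'/(m_k+m_k')$ is then admissible, so a.a.s.
\[
\Delta^*\leq d\max_{k\in[K]}\frac{m_k}{m_k+m_k'}+\varepsilon.
\]
This sharpens the alignment bound in \cite[Corollary 1]{YJ}. For a mixture of
users with $(m_k,m_k')=(1,1)$ and $(2,2)$, it gives $d/2$ in place of $2d/3$.
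\end{enumerate}

\section{Examples}
Two small cases show the ideas. The proofs do not depend on them.

\subsection{Example 1: The scheme for $d=4$, $m=m'=1$}
Let $n$ be even, let $A$ be the subfield of size $\sqrt q$, and fix
$\omega\in\Fq\setminus A$. Consider the special instances in which
$\bv_k'=\bb_k[1,\omega]^T$ and $\bv_k=\bb_k[0,1]^T$, where
$\bb_k\in A^{4\times2}$. The server sends the four cosets $x_i+A$, at a total
cost of $2$. If two data vectors give the same broadcast, their difference $\bz$
lies in $A^4$, so $[y_1,y_2]=\bz^T\bb_k$ lies in $A^2$. If they also give User
$k$ the same side-information, then $y_1+\omega y_2=0$. This forces $y_1=y_2=0$,
so the demands agree. For a generic instance, a span of monomials will replace
the subfield, and a random matrix will replace $\omega$.

\subsection{Example 2: The converse for $d=10$, $m+m'=6$}
Start from the zero subspace and bring in the spaces
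$\langle\bu_1\rangle,\ldots,\langle\bu_5\rangle$ in turn. At each step keep the
sum, unless it is all of $\Fq^{10}$, in which case keep the intersection.
Generically the dimensions are $0,6,2,8,4,0$, the multiples of $6$ modulo $10$.
Each step gives one entropy inequality. Since the chain returns to zero, the five
inequalities telescope.

\section{Proof of Converse: Theorem \ref{thm:main}}\label{sec:conv}
Write $V=\Fq^d$ and $U_k=\langle\bu_k\rangle$. Fix an instance and an achievable
scheme of cost $\Delta$, and let $\bx$ be uniform. For a subspace $W\subseteq V$,
let $\bx^TW$ denote the family $(\bx^Tw)_{w\in W}$, and define
\begin{align}
g(W)\triangleq H(\bx^TW\mid\bS)/L.
\end{align}
We have $H(\bS)\leq L\Delta$, and $\bx^T\bu_k$ is a function of $\bS$ and the
$Lm'$ symbols $\bx^T\bv_k'$. Hence
\begin{align}
g(V)\geq d-\Delta,\qquad g(U_k)\leq m'.\label{eq:g}
\end{align}
If $d\leq s$, then $U_1=V$ a.a.s.\ by Lemma \ref{lem:rank}, and \eqref{eq:g}
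gives $\Delta\geq(d-m')^+$.

Now let $d>s$. The function $g$ is submodular. Indeed, $\bx^T(U\cap W)$ is a
function of each of $\bx^TU$ and $\bx^TW$, so
\[
g(U+W)-g(W)=\frac{H(\bx^TU\mid\bx^TW,\bS)}{L}
\leq\frac{H(\bx^TU\mid\bx^T(U\cap W),\bS)}{L}=g(U)-g(U\cap W).
\]
Since $\dim(U+W)+\dim(U\cap W)=\dim U+\dim W$, the normalized function
$f(W)\triangleq g(W)-g(V)\dim(W)/d$ satisfies
\begin{align}
f(U+W)+f(U\cap W)\leq f(U)+f(W),\qquad f(\{0\})=f(V)=0.\label{eq:f}
\end{align}

Let $J=d/\gcd(d,s)\leq K$. Set $W_0=\{0\}$, and for $k\in[J]$ set
\begin{align}
W_k\triangleq\begin{cases}
W_{k-1}+U_k,&\text{if }W_{k-1}+U_k\neq V;\\
W_{k-1}\cap U_k,&\text{otherwise.}
\end{cases}
\end{align}
The space $W_{k-1}$ depends only on $\bu_1,\ldots,\bu_{k-1}$. By Lemma
\ref{lem:rank}, it holds a.a.s.\ that for all $k\in[J]$,
\begin{align}
\dim U_k=s,\qquad \dim(W_{k-1}+U_k)=\min\{d,\dim W_{k-1}+s\}.
\end{align}
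This event does not involve the scheme. When it holds, each step is of one of
two kinds:
\begin{enumerate}
\item $W_{k-1}\cap U_k=\{0\}$, $W_k$ is the sum, and
$\dim W_k=\dim W_{k-1}+s<d$;
\item $W_{k-1}+U_k=V$, $W_k$ is the intersection, and
$\dim W_k=\dim W_{k-1}+s-d<d$.
\end{enumerate}
Thus $\dim W_k$ is the remainder of $ks$ modulo $d$, and $W_J=\{0\}$. In both
kinds of step, \eqref{eq:f} gives $f(W_k)\leq f(W_{k-1})+f(U_k)$. Summing over
$k$ and using \eqref{eq:g},
\begin{align}
0=f(W_J)\leq\sum_{k=1}^Jf(U_k)\leq J\Big(m'-\frac{s}{d}(d-\Delta)\Big).
\end{align}
Therefore $\Delta\geq d-dm'/s=dm/s$ for every achievable scheme. \hfill$\square$

\section{Proof of Achievability: Theorem \ref{thm:main}}\label{sec:ach}
We take $L=1$, so that $\bx=[x_1,\ldots,x_d]^T$.

\subsection{Achievability of $(d-m')^+$}\label{sec:easy}
Broadcast the first $(d-m')^+$ data symbols. By Lemma \ref{lem:rank}, a.a.s.\ the
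corresponding unit vectors and the columns of $\bv_k'$ together span $\Fq^d$ for
every $k$, so every user recovers $\bx$. This settles the case $d\leq s$, and
also the case $m'=0$.

\subsection{Achievability of $dm/(m+m')+\varepsilon$}\label{sec:hard}
Assume $m'\geq1$ and fix $\alpha$ with $0<\alpha<m'/s$. In particular $\alpha<1$.

\paragraph{Change of basis.}
Draw a uniformly random invertible matrix $\bG\in\Fq^{s\times s}$, independently
of the instance. Let $\bG'$ consist of its first $m'$ columns, and put
$\bb_k\triangleq\bu_k\bG^{-1}$. Then
\begin{align}
\bu_k=\bb_k\bG,\qquad \bv_k'=\bb_k\bG'.\label{eq:basis}
\end{align}
Let $\bb\in\Fq^r$, where $r=Kds$, list all entries of $\bb_1,\ldots,\bb_K$. For
each value of $\bG$, right multiplication by $\bG^{-1}$ is a bijection of
$\Fq^{d\times s}$. Hence $\bb$ is uniform and \emph{independent of} $\bG$.

\paragraph{The subspace.}
Let $\cP_N$ be the set of the $p^{N^r}$ polynomials over $\Fp$ in $r$ variables
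with degree less than $N$ in each variable. Define
\begin{align}
A_N\triangleq\{P(\bb):P\in\cP_N\}\subseteq\Fq.
\end{align}
This is an $\Fp$-subspace, and $\beta A_N\subseteq A_{N+1}$ for every entry
$\beta$ of $\bb$. Choose $N=\lfloor(\alpha n)^{1/r}\rfloor$. Then $N\leq n$, and
both $N^r$ and $(N+1)^r$ equal $(\alpha+o(1))n$. Consider two events.
\begin{itemize}
\item[$E_1$:] No nonzero $P\in\cP_N$ vanishes at $\bb$.
\item[$E_2$:] No nonzero row vector $\by\in(A_{N+1})^s$ satisfies
$\by\bG'={\bf 0}$.
\end{itemize}
By the Schwartz--Zippel lemma and a union bound over $\cP_N$,
\begin{align}
\Prob(E_1\text{ fails})\leq p^{N^r}\,\frac{rN}{q}=q^{\alpha-1+o(1)}\to0.
\label{eq:E1}
\end{align}
For $E_2$, condition on $\bb$. This fixes $A_{N+1}$ and leaves $\bG$ uniform.
For each fixed $\by\neq{\bf 0}$, the vector $\by\bG$ is uniform among the nonzero
row vectors of length $s$, so its first $m'$ entries all vanish with probability
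$(q^m-1)/(q^s-1)\leq q^{-m'}$. A union bound over $\by$ gives
\begin{align}
\Prob(E_2\text{ fails})\leq p^{s(N+1)^r}q^{-m'}=q^{s\alpha-m'+o(1)}\to0.
\label{eq:E2}
\end{align}
So a.a.s.\ both events hold. Fix an instance and a matrix $\bG$ for which they do.

\paragraph{The code.}
The server broadcasts the $d$ cosets
\begin{align}
\bS=(x_1+A_N,\ \ldots,\ x_d+A_N)\in(\Fq/A_N)^d.
\end{align}
By $E_1$ we have $|A_N|=p^{N^r}$, so the cost is $d(1-N^r/n)=d(1-\alpha)+o(1)$.

Suppose two data vectors give the same broadcast and the same side-information
at User $k$. Let $\bz$ be their difference and put $\by=\bz^T\bb_k$. Since the
broadcasts agree, $\bz\in(A_N)^d$, and so $\by\in(A_{N+1})^s$. Since the
side-information agrees, \eqref{eq:basis} gives $\by\bG'=\bz^T\bv_k'={\bf 0}$. By
$E_2$, $\by={\bf 0}$. Hence $\bz^T\bu_k=\by\bG={\bf 0}$, and the demands agree.
Each user's demand is therefore a function of the broadcast and its
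side-information.

We have shown that $\Delta^*\leq d(1-\alpha)+o(1)$ a.a.s. Given $\varepsilon>0$,
choose $\alpha$ so close to $m'/s$ that $d(1-\alpha)<dm/s+\varepsilon$. Then
$\Delta^*\leq dm/s+\varepsilon$ a.a.s. \hfill$\square$

\section{Conclusion}
The generic cost $dm/(m+m')$ comes from a count. A broadcast that leaves a
fraction $\alpha$ of each data symbol unresolved can be aligned so that it leaves
about the same fraction of each user's $m+m'$ symbols unresolved, and $m'$ random
checks remove this ambiguity when $\alpha(m+m')<m'$. Submodularity shows that,
with enough users, no scheme does better. The count does not depend on how the
field size grows. Our bounds, like those of \cite{YJ}, take effect only for very
large fields, and it would be of interest to know how large the field has to be.

\appendix
\section{Proof of Theorem \ref{thm:q}}\label{app:q}
Here all limits refer to $q\to\infty$. Sections \ref{sec:conv} and
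\ref{sec:easy} apply unchanged. In Section \ref{sec:hard}, keep
$\alpha,r,\bG,\bb$. We restrict the coefficients of the polynomials, as in
\cite{MGMK,Sun}, and replace cosets by Ruzsa's covering argument \cite{Ruzsa}.

For a positive integer $B$, let $\cP_{N,B}\subseteq\cP_N$ consist of the
polynomials whose coefficients are residues of integers in $[-B,B]$, and let
$A_{N,B}$ be the set of their values at $\bb$. Then $|\cP_{N,B}|=\rho(B)^{N^r}$,
where $\rho(B)=\min\{p,2B+1\}$. Choose
\begin{align}
M=\lceil\ln q\rceil,\qquad
N=\left\lfloor\Big(\frac{\alpha\ln q}{\ln\rho(M)}\Big)^{1/r}\right\rfloor.
\end{align}
Since $2\leq\rho(M)\leq2M+1$, we have $N\leq\log_2q$ and $N\to\infty$. If
$p\leq2M+1$, then $\rho(4dM)=\rho(M)$. Otherwise $\rho(M)=2M+1$ and
$\rho(M)\leq\rho(4dM)\leq4d\rho(M)$. So $\ln\rho(4dM)/\ln\rho(M)\to1$ uniformly
in $p$, and
\begin{align}
|\cP_{N,M}|=q^{\alpha+o(1)},\qquad |\cP_{N+1,4dM}|=q^{\alpha+o(1)}.
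\end{align}
The union bounds in \eqref{eq:E1} and \eqref{eq:E2} now show that a.a.s.\ no
nonzero member of $\cP_{N+1,4dM}$ vanishes at $\bb$, and no nonzero
$\by\in(A_{N+1,4dM})^s$ satisfies $\by\bG'={\bf 0}$. Assume both. The difference
of two members of $\cP_{N,M}$ lies in $\cP_{N+1,4dM}$, so $A\triangleq A_{N,M}$
has size $|\cP_{N,M}|=q^{\alpha+o(1)}$.

Let $T\subseteq\Fq$ be a maximal set such that the translates $t+A$, $t\in T$,
are pairwise disjoint. Then $|T|\leq q/|A|$. By maximality, for each $x\in\Fq$ we
can fix $\tau(x)\in T$ such that $x+A$ meets $\tau(x)+A$. In particular
$x-\tau(x)\in A_{N,2M}$. Broadcast $(\tau(x_1),\ldots,\tau(x_d))$, at a cost of
at most $d(1-\alpha)+o(1)$.

If two data vectors give the same broadcast, their difference $\bz$ lies in
$(A_{N,4M})^d$, and so $\by=\bz^T\bb_k$ lies in $(A_{N+1,4dM})^s$. If they also
give User $k$ the same side-information, then $\by\bG'={\bf 0}$. Hence
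$\by={\bf 0}$ and the demands agree. Taking $\alpha$ close to $m'/s$ completes
the proof. \hfill$\square$

\end{document}
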